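\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sGr}{sGr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Scal}{\mathcal S}
\newcommand{\one}{\mathbf 1}

\title{On the equations of the squared Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

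\begin{abstract}
The squared Grassmannian $\sGr(d,n)$ is obtained from the Grassmannian by squaring all Pl\"ucker coordinates. It is known to be the zero set of a family of quartics, and for $d=2$ quartics generate its prime ideal. We settle the question whether quartics generate the ideal in general. For every $d\ge3$ and all large $n$ they do not: we exhibit a minimal generator of degree $\binom{d+1}{2}+1$.

Quartics do not even define $\sGr(d,n)$ as a scheme. For $d\ge6$ and $n\ge7d-12$, this requires equations of degree at least $d-2$. In the other direction, we prove that for fixed $d$ the ideal is generated in a degree that is bounded independently of $n$. Thus a family of squared Grassmannians has ideals generated in bounded degree if and only if $\min(d,n-d)$ is bounded.
\end{abstract}

\noindent\emph{Keywords:} Grassmannian, Pl\"ucker coordinates, coordinate-wise square, mixed discriminant, exterior algebra.

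\noindent\emph{MSC 2020:} 14M15 (primary), 13A50, 14M12, 15A15 (secondary).

\section{Introduction}

\begin{Theorem}\label{thm:intro}
Let $d\ge2$, let $N=\binom{d+1}{2}$ and let $n\ge d(N+1)$. The ideal of polynomial relations among the squares of the maximal minors of a generic complex $(d\times n)$-matrix has a minimal generator of degree $N+1$. In particular, it is not generated by quartics if $d\ge3$.
\end{Theorem}

The maximal minors of a $(d\times n)$-matrix of rank $d$ are the Pl\"ucker coordinates of a point of the Grassmannian $\Gr(d,n)$. Squaring each of them defines a finite morphism to projective space. Its image is the \emph{squared Grassmannian} $\sGr(d,n)$, and Theorem~\ref{thm:intro} is a statement about the prime ideal of this variety. For a real matrix, the normalised squared minors are the probabilities of a determinantal point process with a projection kernel \cite{Ly}. The ideal therefore consists of the homogeneous polynomial constraints that these probabilities satisfy. This point of view was developed by Devriendt--Friedman--Reinke--Sturmfels \cite{DFRS} and by Friedman \cite{Fr}. Coordinate-wise powers of other varieties were studied by Dey--G\"orlach--Kaihnsa \cite{DGK}.

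Before squaring, all relations are generated by the Grassmann--Pl\"ucker quadrics. Two results suggest that quartics should play the same role after squaring. Al~Ahmadieh--Vinzant \cite{AV} showed that $\sGr(d,n)$ is always the zero set of quartics derived from Cayley's hyperdeterminant. For $d=2$, the prime ideal is generated by the $(4\times4)$-minors of a symmetric matrix with zero diagonal \cite{DFRS}. To our knowledge, it has remained open whether quartics generate the prime ideal for $d\ge3$. This is the Grassmannian counterpart of the question that Holtz--Sturmfels \cite{HSt} raised for the principal minors of a symmetric matrix, whose set-theoretic version was proved by Oeding \cite{Oe}.

Theorem~\ref{thm:intro} gives a negative answer. It also shows that the number four occurs in the two results above for different reasons. The $(4\times4)$-minors for $d=2$ are the first members of a series of determinantal relations of degree $\binom{d+1}{2}+1$, none of which follows from relations of lower degree.

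\smallskip
Our second topic is the scheme structure. An ideal may fail to be prime and still define the correct projective scheme, so Theorem~\ref{thm:intro} leaves open the possibility that quartics suffice locally. We will see that no fixed degree suffices. The obstruction is a relation that comes from a triangulated $2$-sphere. Finally, we show that for fixed $d$ the degrees of the minimal generators stay bounded as $n$ grows.

\smallskip
Both lower bounds are proved by writing down a point with coordinates in a non-reduced ring that satisfies all equations of low degree and violates one equation of higher degree. We do not need to know the equations of low degree. A squared minor depends on a column $v$ only through the matrix $vv^T$, and over a ring with nilpotents this matrix can be replaced by an infinitesimal symmetric matrix of arbitrary rank. If such matrices are built from anticommuting variables, most coordinates vanish and the remaining ones are easy to analyse.

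Testing multilinear identities on matrices over an exterior algebra is a standard device in the theory of polynomial identities \cite{Ke}. The proof of Theorem~\ref{thm:intro} also uses the rank of the Hessian of the determinant, an invariant that Mignon--Ressayre \cite{MR} used for a different lower bound. The upper bound for fixed $d$ follows a method of Draisma \cite{Dr}.

\subsection*{Organisation of this article}
Section~\ref{sec:results} contains the precise statements and some examples. Section~\ref{sec:background} collects background material. In Section~\ref{sec:points} we construct points of the squared Grassmannian over exterior algebras. The main results are proved in Sections~\ref{sec:ideal} to~\ref{sec:fixed}. In Section~\ref{sec:towards} we discuss what remains unknown.

\section{Main results}\label{sec:results}

We work over $\CC$ and write $[n]=\{1,\dots,n\}$. Let $v_1,\dots,v_n$ be column vectors of length $d$ whose entries are independent variables. For $B\in\binom{[n]}{d}$, let $v_B$ be the matrix with columns $v_b$, $b\in B$. We put
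\[
S_{d,n}=\CC\Bigl[q_B: B\in\tbinom{[n]}{d}\Bigr],\qquad
\varphi:S_{d,n}\to\CC[v_1,\dots,v_n],\quad q_B\mapsto\det(v_B)^2 .
\]
The kernel $\Ical=\Ical_{d,n}$ of $\varphi$ is the prime ideal of $\sGr(d,n)$. We write $\Ical_{\le m}$ for the ideal generated by the elements of $\Ical$ of degree at most $m$.

\begin{Definition}
Let $\delta(d,n)$ be the least $m\ge0$ with $\Ical_{\le m}=\Ical$. Let $\sigma(d,n)$ be the least $m\ge0$ such that $\Ical_{\le m}$ and $\Ical$ define the same projective scheme. The latter condition means that for every $f\in\Ical$ and every $B$ there is an integer $t\ge0$ with $q_B^tf\in\Ical_{\le m}$.
\end{Definition}

Clearly $\sigma(d,n)\le\delta(d,n)$. Throughout the article,
\[
N=\binom{d+1}{2}
\]
denotes the dimension of the space of symmetric $(d\times d)$-matrices.

\subsection{Generators of the prime ideal}

The following is a more precise form of Theorem~\ref{thm:intro}.

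\begin{Theorem}[ideal]\label{thm:ideal}
Let $d\ge2$ and $n\ge d(N+1)$. Let $\{x_1\},\dots,\{x_{N+1}\}$, $J_1,\dots,J_{N+1}$ be pairwise disjoint subsets of $[n]$ with $|J_j|=d-1$ for all $j$. Then
\[
\Delta=\det\bigl(q_{\{x_i\}\cup J_j}\bigr)_{i,j=1}^{N+1}
\]
lies in $\Ical$ but not in $\Ical_{\le N}$. Hence $\delta(d,n)\ge N+1$.
\end{Theorem}

\subsection{Equations that define the scheme}

\begin{Theorem}[scheme]\label{thm:scheme}
Let $d\ge6$ and $n\ge7d-12$. Then $\sigma(d,n)\ge d-2$.
\end{Theorem}

Theorem~\ref{thm:ideal} gives the larger bound in terms of $d$. Theorem~\ref{thm:scheme} needs far fewer columns, and for $n=7d-12$ its bound is linear in $n$. Together they show that quartic generation fails in all but finitely many of the cases with $3\le d\le n-3$.

\begin{Corollary}\label{cor:quartics}
Let $r=\min(d,n-d)$ and $s=\max(d,n-d)$.
\begin{enumerate}
\item[(i)] If $r\ge3$ and $s\ge18$, then $\delta(d,n)\ge7$, and the ideal $\Ical_{\le4}$ is not radical.
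\item[(ii)] If $r\ge7$ and $s\ge30$, then the projective scheme defined by $\Ical_{\le4}$ is not reduced.
\item[(iii)] If $r\ge24$, then $\sigma(d,n)\ge\lfloor r/6\rfloor$.
\end{enumerate}
\end{Corollary}

\subsection{Fixed rank}

\begin{Theorem}[fixed rank]\label{thm:fixed}
For every $d$ we have $\sup_n\delta(d,n)<\infty$.
\end{Theorem}

\begin{Corollary}\label{cor:dichotomy}
For a set of pairs $(d,n)$ with $1\le d<n$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\delta(d,n)$ is bounded on this set;
\item[(ii)] $\sigma(d,n)$ is bounded on this set;
\item[(iii)] $\min(d,n-d)$ is bounded on this set.
\end{enumerate}
\end{Corollary}

\subsection{Examples}

\begin{Example}
For $d=2$ we have $N=3$, and $\Delta$ is a $(4\times4)$-minor of the symmetric matrix $(q_{\{i,j\}})$ with disjoint row and column sets. By \cite{DFRS}, the bound in Theorem~\ref{thm:ideal} is attained in this case.
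\end{Example}

\begin{Example}
Let $d=3$ and $n=21$, and think of the columns as points of the projective plane. The pairs $J_1,\dots,J_7$ span seven lines. The squares of their equations are seven ternary quadratic forms, so they are linearly dependent. Evaluating them at the seven remaining points gives a singular $(7\times7)$-matrix, whose determinant is $\varphi(\Delta)$. By Theorem~\ref{thm:ideal}, this relation is not in the ideal generated by the relations of degree at most six.
\end{Example}

\subsection*{Where to find the proofs}
Theorems~\ref{thm:ideal} and~\ref{thm:scheme} are proved in Sections~\ref{sec:ideal} and~\ref{sec:scheme}. These proofs are elementary and independent of each other. Theorem~\ref{thm:fixed} and the two corollaries are proved in Section~\ref{sec:fixed}, which is the only place where the results quoted in Subsection~\ref{sub:quoted} are needed.

\section{Background}\label{sec:background}

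\subsection{Weights and test points}

We grade $S_{d,n}$ by $\mathbb Z^n$, giving $q_B$ the indicator vector of $B$ as its \emph{weight}. A polynomial of weight $w$ is homogeneous of degree $(w_1+\dots+w_n)/d$, and its image under $\varphi$ is homogeneous of degree $2w_i$ in $v_i$. Hence $\Ical$ is spanned by weight-homogeneous elements.

\begin{Lemma}\label{lem:test}
Let $\Acal$ be a commutative $\CC$-algebra and let $\psi:S_{d,n}\to\Acal$ be a homomorphism. Suppose that $\psi$ vanishes on every weight-homogeneous element of $\Ical$ of degree at most $m$, and that $\psi(f)\ne0$ for some $f\in\Ical$. Then $f\notin\Ical_{\le m}$. If in addition $\psi(q_B)=1$ for some $B$, then $\sigma(d,n)>m$.
\end{Lemma}

\begin{proof}
The kernel of $\psi$ contains $\Ical_{\le m}$ and does not contain $f$. If $\psi(q_B)=1$, then it does not contain $q_B^tf$ for any $t$.
\end{proof}

\begin{Lemma}\label{lem:monotone}
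We have $\delta(d,n)=\delta(n-d,n)$. If $d\le d'$ and $n-d\le n'-d'$, then $\delta(d,n)\le\delta(d',n')$. The same statements hold for $\sigma$.
\end{Lemma}

\begin{proof}
The Pl\"ucker coordinates of a subspace and the complementary coordinates of its annihilator agree up to signs and a common scalar. So $q_B\mapsto q_{[n]\setminus B}$ identifies $\Ical_{d,n}$ with $\Ical_{n-d,n}$.

In view of this symmetry, it remains to compare $(d,n)$ with $(d,n+1)$. Setting $q_B=0$ whenever $n+1\in B$ defines a graded ring homomorphism $S_{d,n+1}\to S_{d,n}$. It is the projection onto the weights with $w_{n+1}=0$, so it fixes $S_{d,n}$ and maps $\Ical_{d,n+1}$ onto $\Ical_{d,n}$. Let $f\in\Ical_{d,n}$ and $B\subseteq[n]$. Applying the projection to an expression of $f$ or $q_B^tf$ in terms of relations of degree at most $m$ gives such an expression in $S_{d,n}$.
\end{proof}

\subsection{Mixed discriminants}

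For $(d\times d)$-matrices $M_1,\dots,M_d$ over a commutative ring, the \emph{mixed discriminant} $D(M_1,\dots,M_d)$ is the coefficient of $t_1\cdots t_d$ in $\det(t_1M_1+\dots+t_dM_d)$. It is symmetric and multilinear. Since $\det(\sum_{b\in B}t_bv_bv_b^T)=\det(v_B)^2\prod_{b\in B}t_b$, we have
\begin{equation}\label{eq:mixed}
\varphi(q_B)=D(v_bv_b^T:b\in B).
\end{equation}

Let $\one$ be the identity matrix and let $d\ge2$. The bilinear form
\begin{equation}\label{eq:hessian}
\beta(M,M')=D(M,M',\one,\dots,\one)=(d-2)!\,\bigl(\tr M\tr M'-\tr(MM')\bigr)
\end{equation}
is non-degenerate on the space of complex symmetric matrices. Indeed, $\beta(\one,\one)=d!$, the matrix $\one$ is orthogonal to the traceless matrices, and on the latter $\beta$ is a non-zero multiple of the trace form.

\subsection{Results from the literature}\label{sub:quoted}

\begin{Theorem}[Al Ahmadieh--Vinzant \cite{AV}, see also \cite{DFRS}]\label{thm:AV}
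The variety $\sGr(d,n)$ is the zero set of $\Ical_{\le4}$.
\end{Theorem}

The $j$th \emph{flattening} of a tensor in $(\CC^n)^{\otimes d}$ is the $(n\times n^{d-1})$-matrix whose rows are indexed by the $j$th index of the tensor.

\begin{Theorem}[Landsberg--Weyman {\cite[Theorem~3.1]{LW}}]\label{thm:LW}
Let $d\ge2$ and $n\ge N$. Consider the variety of tensors in $(\CC^n)^{\otimes d}$ that lie in $U_1\otimes\dots\otimes U_d$ for some $N$-dimensional subspaces $U_j\subseteq\CC^n$. Its prime ideal is generated by the minors of size $N+1$ of the $d$ flattenings.
\end{Theorem}

\begin{Theorem}[Cohen \cite{Co}, Hillar--Sullivant \cite{HSu}]\label{thm:noeth}
Fix $k$, and let the permutations of $\NN$ act on $\CC[z_{ai}:a\in[k],\,i\in\NN]$ through the index $i$. Then every ascending chain of permutation-stable ideals is eventually constant.
\end{Theorem}

\section{Points with values in an exterior algebra}\label{sec:points}

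We call a matrix over a commutative ring \emph{infinitesimal} if the product of any two of its entries, distinct or not, is zero. The next lemma is where we use that the minors are squared.

\begin{Lemma}\label{lem:point}
Let $\Acal$ be a commutative $\CC$-algebra and let $M_1,\dots,M_n$ be symmetric $(d\times d)$-matrices over $\Acal$. Suppose that each $M_i$ is either infinitesimal or of the form $uu^T$ with $u\in\Acal^d$. Then the homomorphism
\[
\chi:S_{d,n}\to\Acal,\qquad q_B\mapsto D(M_b:b\in B),
\]
vanishes on $\Ical$.
\end{Lemma}

\begin{proof}
Let $V_i\subseteq\CC[v_i]$ be the subalgebra spanned by the monomials of even degree. We claim that there is a homomorphism $V_i\to\Acal$ that sends the entries of $v_iv_i^T$ to those of $M_i$. If $M_i=uu^T$, we evaluate at $u$. If $M_i$ is infinitesimal, we take the linear map that sends $1$ to $1$, each quadratic monomial to the corresponding entry of $M_i$, and all monomials of degree at least four to zero. This map is well defined because $M_i$ is symmetric, and it is multiplicative because $M_i$ is infinitesimal.

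Together these maps give a homomorphism $V_1\otimes\dots\otimes V_n\to\Acal$. By \eqref{eq:mixed}, its composition with $\varphi$ is $\chi$.
\end{proof}

An exterior algebra over $\CC$ is the direct sum of its even and its odd part. The even part is a central subalgebra, and it will serve as our ring $\Acal$. Odd elements anticommute and have square zero. If two non-zero elements involve disjoint sets of generators, then their product is non-zero.

\begin{Lemma}\label{lem:odd}
Let $\Theta$ be a symmetric matrix with odd entries and let $\xi,\xi'$ be odd elements. Then $\xi\Theta$ is an infinitesimal symmetric matrix with even entries. Moreover,
\[
D(\xi\Theta,\xi'\Theta,M_3,\dots,M_d)=0
\]
for all matrices $M_3,\dots,M_d$ with even entries.
\end{Lemma}

\begin{proof}
For odd elements $\theta$ and $\theta'$ we have
\begin{equation}\label{eq:sign}
(\xi\theta)(\xi'\theta')=-\xi\xi'\theta\theta'.
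\end{equation}
Taking $\xi'=\xi$ gives the first statement. Now write $\Theta=\sum_a\theta_aE_a$ with complex matrices $E_a$ and odd elements $\theta_a$. By \eqref{eq:sign}, the mixed discriminant equals
\[
-\xi\xi'\sum_{a,b}\theta_a\theta_b\,D(E_a,E_b,M_3,\dots,M_d).
\]
This sum vanishes, since $\theta_a\theta_b$ is antisymmetric in $a$ and $b$, while $D$ is symmetric.
\end{proof}

\section{Proof of the result on the prime ideal}\label{sec:ideal}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
By \eqref{eq:mixed}, the polynomial $\varphi(q_{\{x_i\}\cup J_j})$ is the value at $v_{x_i}v_{x_i}^T$ of a linear form that depends only on $j$. Any $N+1$ symmetric matrices are linearly dependent. Hence $\varphi(\Delta)=0$, that is, $\Delta\in\Ical$.

\smallskip
\emph{The test point.}
Choose an element $y_j$ in each $J_j$, and put
\[
X=\{x_1,\dots,x_{N+1}\},\qquad Y=\{y_1,\dots,y_{N+1}\},\qquad L=[n]\setminus(X\cup Y).
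\]
Take an exterior algebra with one generator $\xi_i$ for each $i\in X\cup Y$ and two generators for each $l\in L$. Let $\varepsilon_l$ be the product of the two generators that belong to $l$. It is even, and $\varepsilon_l^2=0$.

We call $B\in\binom{[n]}{d}$ \emph{transversal} if it contains exactly one element $x$ of $X$ and exactly one element $y$ of $Y$. We define a homomorphism $\psi$ from $S_{d,n}$ to the even part of the exterior algebra by
\[
\psi(q_B)=\begin{cases}
\xi_x\xi_y\prod_{l\in B\cap L}\varepsilon_l&\text{if $B$ is transversal},\\
0&\text{otherwise}.
\end{cases}
\]
Let $\varepsilon$ be the product of the $\varepsilon_l$ with $l\in L\cap(J_1\cup\dots\cup J_{N+1})$. Permuting the generators $\xi_{x_i}$ within a product multiplies it by the sign of the permutation. Therefore
\[
\psi(\Delta)=\varepsilon\sum_{\pi}\sgn(\pi)\prod_{j=1}^{N+1}\xi_{x_{\pi(j)}}\xi_{y_j}
=(N+1)!\,\varepsilon\prod_{j=1}^{N+1}\xi_{x_j}\xi_{y_j}\ne0,
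\]
where $\pi$ runs over the permutations of $[N+1]$. By Lemma~\ref{lem:test}, it remains to show that $\psi$ vanishes on the weight-homogeneous elements of $\Ical$ of degree at most $N$.

\smallskip
\emph{A point that satisfies all relations.}
Since the form $\beta$ in \eqref{eq:hessian} is non-degenerate, there are complex symmetric matrices $E_1,\dots,E_N$ and $E'_1,\dots,E'_N$ with $\beta(E_a,E'_a)=1$ and $\beta(E_a,E'_b)=0$ for $a\ne b$. We adjoin new generators $\theta_1,\dots,\theta_N,\theta'_1,\dots,\theta'_N$ to the exterior algebra. For $x\in X$, $y\in Y$ and $l\in L$, let
\[
M_x=\xi_x\sum_{a=1}^N\theta_aE_a,\qquad
M_y=\xi_y\sum_{a=1}^N\theta'_aE'_a,\qquad
M_l=\varepsilon_l\one .
\]
All these matrices are infinitesimal, so the homomorphism $\chi$ of Lemma~\ref{lem:point} vanishes on $\Ical$. By Lemma~\ref{lem:odd},
\begin{equation}\label{eq:two}
\chi(q_B)=0\quad\text{if $|B\cap X|\ge2$ or $|B\cap Y|\ge2$}.
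\end{equation}
If $B$ is transversal, then \eqref{eq:hessian} and \eqref{eq:sign} give
\begin{equation}\label{eq:omega}
\chi(q_B)=\psi(q_B)\,\omega,\qquad\text{where }\omega=-\sum_{a=1}^N\theta_a\theta'_a .
\end{equation}
Note that $\omega^N=(-1)^NN!\prod_a\theta_a\theta'_a\ne0$. Hence $\omega^m\ne0$ for all $m\le N$.

\smallskip
\emph{Comparison of the two points.}
Let $f\in\Ical$ have weight $w$ and degree $m\le N$. A product of $m$ variables with transversal index sets has total weight $m$ on $X$ and total weight $m$ on $Y$. Hence $\psi(f)=0$ unless
\[
\sum_{x\in X}w_x=\sum_{y\in Y}w_y=m.
\]
Assume that these equalities hold, and let $q_{B_1}\cdots q_{B_m}$ be a monomial of $f$. The $m$ numbers $|B_i\cap X|$ add up to $m$, and so do the $m$ numbers $|B_i\cap Y|$. If some $B_i$ is not transversal, then one of these $2m$ numbers is at least two. In this case $\psi$ vanishes on the monomial by definition, and $\chi$ vanishes on it by \eqref{eq:two}. If all $B_i$ are transversal, then \eqref{eq:omega} applies to each factor. It follows that
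\[
0=\chi(f)=\psi(f)\,\omega^m .
\]
The elements $\psi(f)$ and $\omega^m\ne0$ involve disjoint sets of generators. Therefore $\psi(f)=0$.
\end{proof}

\section{Proof of the result on the scheme}\label{sec:scheme}

In this section $d\ge6$ and $n\ge7d-12$.

\subsection{A triangulated sphere}

Let $\Sigma$ be the boundary of a bipyramid over a $(d-2)$-gon, with vertex set $[d]$. It has $F=2d-4$ triangular faces. We use three of its properties.
\begin{enumerate}
\item[(S1)] Every edge lies in exactly two faces.
\item[(S2)] Any two faces are joined by a sequence of faces in which consecutive members share an edge.
\item[(S3)] Any three pairwise adjacent vertices form a face.
\end{enumerate}
The last property holds because the polygon has at least four vertices. For a set $\Scal$ of faces, let $\partial\Scal$ be the set of edges that lie in exactly one member of $\Scal$. By (S1) and (S2), $\partial\Scal$ is empty only if $\Scal$ is empty or consists of all faces. Applying this to a symmetric difference, we obtain
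\begin{equation}\label{eq:boundary}
\partial\Scal=\partial\Scal'\ \text{ and }\ |\Scal|+|\Scal'|<F\quad\Longrightarrow\quad\Scal=\Scal'.
\end{equation}

Consider the exterior algebra with three generators $\theta_e^1,\theta_e^2,\theta_e^3$ for each edge $e$. We refer to the upper index as the \emph{colour}. For a face $\tau$ and a set $\Scal$ of faces, let
\[
h_\tau=\sum_{(e_1,e_2,e_3)}\theta^1_{e_1}\theta^2_{e_2}\theta^3_{e_3},
\qquad h_\Scal=\prod_{\tau\in\Scal}h_\tau .
\]
The sum runs over the six orderings of the edges of $\tau$. Products over sets of faces are taken in a fix order.

\begin{Lemma}\label{lem:nonzero}
If $\Scal$ is not the set of all faces, then $h_\Scal\ne0$.
\end{Lemma}

\begin{proof}
We use induction on $|\Scal|$, starting from $h_\emptyset=1$. If $\Scal$ is non-empty, choose $e\in\partial\Scal$. Let $\tau$ be the member of $\Scal$ that contains $e$, and let $e'$ and $e''$ be the other edges of $\tau$. By induction, some monomial $\mu$ has a non-zero coefficient in $h'=h_{\Scal\setminus\{\tau\}}$. No monomial of $h'$ contains a generator of $e$. By (S1), $\mu$ contains at most one generator of $e'$ and at most one generator of $e''$.

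Let $c$ be the colour of $e'$ in $\mu$, or an arbitrary colour if $e'$ does not occur. Name the other two colours $a$ and $b$ in such a way that $\theta^b_{e''}$ does not occur in $\mu$. Then
\[
\nu=\theta^c_e\,\theta^a_{e'}\,\theta^b_{e''}\,\mu
\]
is a non-zero monomial.

We claim that $\nu$ arises only once in the expansion of $h_\tau h'$. A term of $h_\tau$ that contributes to $\nu$ must contain $\theta_e^c$. So it contains either $\theta^a_{e'}$ and $\theta^b_{e''}$, or $\theta^b_{e'}$ and $\theta^a_{e''}$. The second case is impossible, because only the colours $a$ and $c$ can occur on $e'$ in $\nu$. This determines the term of $h_\tau$, and hence also the monomial of $h'$. Thus $\nu$ has a non-zero coefficient in $h_\tau h'=\pm h_\Scal$.
\end{proof}

\subsection{The test point}

For $T\subseteq[d]$ and $J\subseteq[n]\setminus[d]$ with $|T|=|J|$, we write
\[
q_{T,J}=q_{([d]\setminus T)\cup J}.
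\]
Every variable of $S_{d,n}$ is of this form, and $q_{\emptyset,\emptyset}=q_{[d]}$. Since $n-d\ge3F$, we can partition $[n]\setminus[d]$ into three sets $X_1,X_2,X_3$, each with at least $F$ elements.

Take an exterior algebra with generators $\xi_j$ for $j\in[n]\setminus[d]$ and $\gamma_\tau$ for the faces $\tau$. Adjoin a central polynomial variable $u_e^{ab}$ for each edge $e$ and each pair of colours $a<b$. We define a homomorphism $\Psi$ from $S_{d,n}$ to the even part of this algebra by
\begin{align*}
\Psi(q_{\emptyset,\emptyset})&=1,\\
\Psi(q_{e,\{x,y\}})&=\xi_x\xi_y\,u_e^{ab}
 &&\text{if $e$ is an edge, $x\in X_a$, $y\in X_b$ and $a<b$},\\
\Psi(q_{\tau,\{x,y,z\}})&=\xi_x\xi_y\xi_z\,\gamma_\tau
 &&\text{if $\tau$ is a face and $(x,y,z)\in X_1\times X_2\times X_3$},
\end{align*}
and $\Psi(q_{T,J})=0$ in all other cases. The test point $\psi$ is obtained from $\Psi$ by setting all $u_e^{ab}$ to zero.

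\begin{Lemma}\label{lem:low}
The homomorphism $\psi$ vanishes on every weight-homogeneous element of $\Ical$ of degree at most $d-3$.
\end{Lemma}

\begin{proof}
For a colour $a$, let $\Theta^a$ be the symmetric $(d\times d)$-matrix whose $(i,j)$-entry is $\theta^a_{\{i,j\}}$ if $\{i,j\}$ is an edge, and zero otherwise. In particular, its diagonal is zero. For $i\in[d]$, let $M_i$ be the matrix whose only non-zero entry is a $1$ in position $(i,i)$. For $x\in X_a$, let $M_x=\xi_x\Theta^a$. By Lemma~\ref{lem:point}, the resulting homomorphism $\chi$ vanishes on $\Ical$.

The element $\chi(q_{T,J})$ is the mixed discriminant of the principal $(T\times T)$-submatrices of the $M_j$ with $j\in J$. We compute it according to the size of $T$. It equals $1$ for $|T|=0$ and $0$ for $|T|=1$. By Lemma~\ref{lem:odd}, it vanishes whenever $J$ contains two elements of the same set $X_a$. This covers all cases with $|T|\ge4$.

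A symmetric matrix $(m_{ij})$ with zero diagonal has determinant $-m_{12}^2$ if its size is two, and $2m_{12}m_{13}m_{23}$ if its size is three. So for $|T|\in\{2,3\}$ the value is zero unless the vertices of $T$ are pairwise adjacent. By (S3), this leaves exactly the two cases listed in the definition of $\Psi$. In these cases we find
\[
\chi(q_{e,\{x,y\}})=2\,\xi_x\xi_y\,\theta_e^a\theta_e^b,\qquad
\chi(q_{\tau,\{x,y,z\}})=-2\,\xi_x\xi_y\xi_z\,h_\tau .
\]
Thus $\chi$ is obtained from $\Psi$ by the substitution
\begin{equation}\label{eq:subst}
u_e^{ab}\mapsto2\theta_e^a\theta_e^b,\qquad\gamma_\tau\mapsto-2h_\tau .
\end{equation}
This substitution is an algebra homomorphism, because it preserves parity.

Now let $f\in\Ical$ have weight $w$ and degree at most $d-3$. If $w_j\ge2$ for some $j\notin[d]$, then $\Psi(f)=0$, since $\xi_j^2=0$. Otherwise, let $U=\{j\notin[d]:w_j=1\}$ and $\xi_U=\prod_{j\in U}\xi_j$. Then
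\[
\Psi(f)=\xi_U\sum_{\Scal}P_\Scal(u)\prod_{\tau\in\Scal}\gamma_\tau ,
\]
where each polynomial $P_\Scal$ is zero or homogeneous of degree $(|U|-3|\Scal|)/2$. Every variable $q_B$ contributes at most one factor $\gamma_\tau$. Hence only sets with $|\Scal|\le d-3<F/2$ occur in the sum.

Let $\widetilde P_\Scal$ be the image of $P_\Scal$ under \eqref{eq:subst}. From $\chi(f)=0$ we obtain
\begin{equation}\label{eq:sum}
\sum_\Scal(-2)^{|\Scal|}\,\widetilde P_\Scal\,h_\Scal=0 .
\end{equation}
In every monomial of $\widetilde P_\Scal h_\Scal$, the edges that contribute an odd number of generators are exactly those in $\partial\Scal$. By \eqref{eq:boundary}, different summands of \eqref{eq:sum} have no monomial in common. So each summand is zero.

If $P_\Scal$ is a constant, then Lemma~\ref{lem:nonzero} shows that $P_\Scal=0$. If $P_\Scal$ is homogeneous of positive degree, then $P_\Scal(0)=0$ as well. Therefore $\psi(f)=0$.
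\end{proof}

\subsection{A relation that the test point violates}

\begin{Lemma}\label{lem:high}
There is an element $f\in\Ical$ with $\psi(f)\ne0$.
\end{Lemma}

\begin{proof}
We work in the chart in which $v_1,\dots,v_d$ is the standard basis. Let $\varphi_0$ be the corresponding specialisation of $\varphi$. For $x\notin[d]$ and an edge $e=\{i,j\}$, let $m_x(e)$ be the product of the $i$th and the $j$th entry of $v_x$.

For distinct $x,y\notin[d]$, put
\[
G_e(x,y)=\tfrac12\bigl(q_{\{i\},\{x\}}\,q_{\{j\},\{y\}}+q_{\{i\},\{y\}}\,q_{\{j\},\{x\}}-q_{e,\{x,y\}}\bigr).
\]
Expanding the square of a $(2\times2)$-minor, and using the definition of $\psi$, we see that
\begin{equation}\label{eq:G}
\varphi_0(G_e(x,y))=m_x(e)\,m_y(e),\qquad\psi(G_e(x,y))=0 .
\end{equation}

Next, choose a triple $(x_\tau,y_\tau,z_\tau)\in X_1\times X_2\times X_3$ for each face $\tau$, in such a way that these triples are pairwise disjoint. A symmetric $(3\times3)$-matrix satisfies
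\[
2m_{12}m_{13}m_{23}=\det(m_{ij})-m_{11}m_{22}m_{33}+m_{11}m_{23}^2+m_{22}m_{13}^2+m_{33}m_{12}^2 .
\]
Let $J=\{x_\tau,y_\tau,z_\tau\}$. We apply this identity to the principal $(\tau\times\tau)$-submatrix of $\sum_{x\in J}t_xv_xv_x^T$ and take the coefficient of $\prod_{x\in J}t_x$. This shows that the polynomial
\[
H_\tau=\tfrac12\,q_{\tau,J}-\tfrac12\sum_{\pi:\tau\to J}\ \prod_{i\in\tau}q_{\{i\},\{\pi(i)\}}
+\sum_{i\in\tau}\sum_{x\in J}q_{\{i\},\{x\}}\,G_{\tau\setminus\{i\}}(J\setminus\{x\}),
\]
in which $\pi$ runs over the bijections, satisfies
\begin{equation}\label{eq:H}
\varphi_0(H_\tau)=\sum_{(e_1,e_2,e_3)}m_{x_\tau}(e_1)\,m_{y_\tau}(e_2)\,m_{z_\tau}(e_3).
\end{equation}
As before, the sum runs over the orderings of the edges of $\tau$. Since $\psi$ vanishes on all variables $q_{\{i\},\{x\}}$, we have
\[
\psi(H_\tau)=\tfrac12\,\xi_{x_\tau}\xi_{y_\tau}\xi_{z_\tau}\gamma_\tau .
\]

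Multiply the equations \eqref{eq:H} over all faces and expand. By (S1), each of the $6^F$ terms contains exactly two factors for each edge $e$. They have the form $m_x(e)$ and $m_y(e)$, where $x$ and $y$ belong to different triples. Let $G\in S_{d,n}$ be the polynomial obtained from this expansion by replacing each such pair of factors with $G_e(x,y)$.

By \eqref{eq:G}, the polynomial $f_0=\prod_\tau H_\tau-G$ satisfies $\varphi_0(f_0)=0$ and
\[
\psi(f_0)=2^{-F}\prod_\tau\xi_{x_\tau}\xi_{y_\tau}\xi_{z_\tau}\gamma_\tau\ne0 .
\]
Let $f$ be the homogenisation of $f_0$ with respect to $q_{[d]}$. It vanishes on the image of a dense chart of the Grassmannian, so $f\in\Ical$. Since $\psi(q_{[d]})=1$, we have $\psi(f)=\psi(f_0)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
By Lemmas~\ref{lem:low} and~\ref{lem:high}, we can apply Lemma~\ref{lem:test} with $m=d-3$ and $B=[d]$.
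\end{proof}

\section{Proofs of the results on fixed rank and of the corollaries}\label{sec:fixed}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
For $d=1$ the ideal is zero, so let $d\ge2$. We replace the index set $[n]$ with $\NN=\{1,2,\dots\}$, and write $S_\infty$, $\varphi$ and $\Ical_\infty$ for the resulting ring, map and kernel. As in the proof of Lemma~\ref{lem:monotone}, there is a graded projection $S_\infty\to S_{d,n}$ that maps $\Ical_\infty$ onto $\Ical_{d,n}$. It is therefore enough to show that $\Ical_\infty$ is generated in bounded degree.

Consider the polynomial rings
\[
R=\CC[t_{i_1\dots i_d}:i_j\in\NN],\qquad
P=\CC\bigl[c_{a_1\dots a_d},\,z^{(j)}_{ai}:\ a,a_1,\dots,a_d\in[N],\ j\in[d],\ i\in\NN\bigr]
\]
and the homomorphism
\[
\rho:R\to P,\qquad
t_{i_1\dots i_d}\mapsto\sum_{a_1,\dots,a_d}c_{a_1\dots a_d}\,z^{(1)}_{a_1i_1}\cdots z^{(d)}_{a_di_d}.
\]
It commutes with the permutations of $\NN$. We need three facts.

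First, when the indices $i_j$ are restricted to $[n]$ with $n\ge N$, the map $\rho$ parametrises the variety in Theorem~\ref{thm:LW}. Hence $\ker\rho$ is generated in degree $N+1$.

Second, let the $j$th factor of $\Gamma=\GL_N(\CC)^d$ act on the vectors $z_i^{(j)}=(z^{(j)}_{ai})_{a\in[N]}$, and dually on the $j$th index of the tensor $c$. By the first fundamental theorem for $\GL_N$ (see \cite{Pr}), the invariants are spanned by complete contractions of copies of $c$ and of these vectors. In such a contraction, the $j$th index of each copy of $c$ is paired with one of the vectors $z_i^{(j)}$. Hence $\rho(R)=P^\Gamma$.

Third, $P$ satisfies the ascending chain condition for permutation-stable ideals. Indeed, it is an equivariant quotient of a ring as in Theorem~\ref{thm:noeth}: take one copy of each variable $c_{a_1\dots a_d}$ for every $i\in\NN$, and identify these copies.

Let $\pi:R\to S_\infty$ be the surjection that sends $t_{i_1\dots i_d}$ to $q_{\{i_1,\dots,i_d\}}$ if the indices are distinct, and to zero otherwise. In both cases,
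\[
\varphi\pi(t_{i_1\dots i_d})=\det(v_{i_1},\dots,v_{i_d})^2=D(v_{i_1}v_{i_1}^T,\dots,v_{i_d}v_{i_d}^T).
\]
It follows that $\varphi\pi$ factors through $\rho$: we substitute the coordinates of $v_iv_i^T$ for $z_i^{(j)}$, and the coefficients of the multilinear form $D$ for $c$. Thus the permutation-stable homogeneous ideal $\mathfrak a=\ker(\varphi\pi)$ contains $\ker\rho$.

By the third fact, there are finitely many homogeneous elements of $\mathfrak a$ such that the images of their orbits generate the ideal $\rho(\mathfrak a)P$. Let $m$ be an upper bound for their degrees. For $f\in\mathfrak a$ we can write
\[
\rho(f)=\sum_kp_k\,\rho(f_k)\qquad\text{with }p_k\in P,\ f_k\in\mathfrak a,\ \deg f_k\le m.
\]
The group $\Gamma$ is reductive and acts locally finitely on $P$. Its Reynolds operator is a $P^\Gamma$-linear projection $P\to P^\Gamma$. After applying it, we may assume that $p_k\in P^\Gamma$, so that $p_k=\rho(r_k)$ with $r_k\in R$. Then $f-\sum_kr_kf_k$ lies in $\ker\rho$.

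Hence $\mathfrak a$ is generated in degree at most $\max(m,N+1)$. The same is true of $\Ical_\infty=\pi(\mathfrak a)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quartics}]
By Lemma~\ref{lem:monotone}, we may assume that $d=r$ and $n-d=s$. By Theorem~\ref{thm:AV}, the radical of $\Ical_{\le4}$ is $\Ical$.

In case (i), Lemma~\ref{lem:monotone} and Theorem~\ref{thm:ideal} give $\delta(d,n)\ge\delta(3,21)\ge7$. So $\Ical_{\le4}$ differs from its radical.

In case (ii), Lemma~\ref{lem:monotone} and Theorem~\ref{thm:scheme} give $\sigma(d,n)\ge\sigma(7,37)\ge5$. So the scheme defined by $\Ical_{\le4}$ differs from its reduction.

In case (iii), let $k=\lfloor r/6\rfloor\ge4$. Then $k+2\le r$ and $6k\le s$. Hence $\sigma(d,n)\ge\sigma(k+2,7k+2)\ge k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
The inequality $\sigma\le\delta$ shows that (i) implies (ii). Corollary~\ref{cor:quartics}(iii) shows that (ii) implies (iii). Finally, (iii) implies (i) by Theorem~\ref{thm:fixed} and the symmetry in Lemma~\ref{lem:monotone}.
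\end{proof}

\section{Towards a presentation of the ideal}\label{sec:towards}

Our results do not determine $\delta(d,n)$, and the proof of Theorem~\ref{thm:fixed} gives no explicit bound. They also leave open which of the finitely many pairs with $3\le d\le17$ and $3\le n-d\le17$ have an ideal that is generated by quartics.

\begin{Question}
Is the lower bound $\binom{d+1}{2}+1$ for $\sup_n\delta(d,n)$ attained for some $d\ge3$? Is $\sup_n\delta(d,n)$ bounded by a polynomial in $d$?
\end{Question}

\begin{Remark}
A complete list of generators is likely to be hard to obtain. If the weight of $f\in S_{d,n}$ has all entries in $\{0,1\}$, then $\varphi(f)$ is multilinear in the matrices $v_iv_i^T$ that occur in it. Matrices of rank one span the space of symmetric matrices. So $f$ is a relation exactly when it vanishes on the mixed discriminants of arbitrary symmetric matrices. In other words, the relations of these weights are the polarised equations of the variety of forms of degree $d$ that are determinants of symmetric matrices of linear forms. A presentation of all the ideals $\Ical_{d,n}$ would have to account for these equations as well.
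\end{Remark}

\begin{thebibliography}{99}

\bibitem{AV}
A.~Al~Ahmadieh and C.~Vinzant,
\emph{Characterizing principal minors of symmetric matrices via determinantal multiaffine polynomials},
J. Algebra \textbf{638} (2024), 255--278.

\bibitem{Co}
D.~E. Cohen,
\emph{Closure relations, Buchberger's algorithm, and polynomials in infinitely many variables},
in: Computation Theory and Logic, Lecture Notes in Comput. Sci. 270, Springer, 1987, 78--87.

\bibitem{DFRS}
K.~Devriendt, H.~Friedman, B.~Reinke and B.~Sturmfels,
\emph{The two lives of the Grassmannian},
arXiv:2401.03684.

\bibitem{DGK}
P.~Dey, P.~G\"orlach and N.~Kaihnsa,
\emph{Coordinate-wise powers of algebraic varieties},
Beitr. Algebra Geom. \textbf{61} (2020), 473--505.

\bibitem{Dr}
J.~Draisma,
\emph{Finiteness for the $k$-factor model and chirality varieties},
Adv. Math. \textbf{223} (2010), 243--256.

\bibitem{Fr}
H.~Friedman,
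\emph{Likelihood geometry of the squared Grassmannian},
arXiv:2409.03730.

\bibitem{HSu}
C.~J. Hillar and S.~Sullivant,
\emph{Finite Gr\"obner bases in infinite dimensional polynomial rings and applications},
Adv. Math. \textbf{229} (2012), 1--25.

\bibitem{HSt}
O.~Holtz and B.~Sturmfels,
\emph{Hyperdeterminantal relations among symmetric principal minors},
J. Algebra \textbf{316} (2007), 634--648.

\bibitem{Ke}
A.~R. Kemer,
\emph{Ideals of Identities of Associative Algebras},
Transl. Math. Monogr. 87, Amer. Math. Soc., 1991.

\bibitem{LW}
J.~M. Landsberg and J.~Weyman,
\emph{On the ideals and singularities of secant varieties of Segre varieties},
Bull. Lond. Math. Soc. \textbf{39} (2007), 685--697.

\bibitem{Ly}
R.~Lyons,
\emph{Determinantal probability measures},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 167--212.

\bibitem{MR}
T.~Mignon and N.~Ressayre,
\emph{A quadratic bound for the determinant and permanent problem},
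Int. Math. Res. Not. (2004), no.~79, 4241--4253.

\bibitem{Oe}
L.~Oeding,
\emph{Set-theoretic defining equations of the variety of principal minors of symmetric matrices},
Algebra Number Theory \textbf{5} (2011), 75--109.

\bibitem{Pr}
C.~Procesi,
\emph{Lie Groups: An Approach through Invariants and Representations},
Universitext, Springer, 2007.

\end{thebibliography}
\end{document}
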